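# Computing $p$-summing norms on a given space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $2<p<\infty$. It is shown that the number of vectors needed to compute the $p$-summing norms of all operators on an $n$-dimensional space $X$ is $\pi_p(X)^p$, up to a factor $\min\{\log n,\,(n/\pi_p(X)^2)^{1+o(1)}\}$. This contains the known bound $n^{p/2}$ and improves its order on every space where that order is not attained. Examples show that the extra factor is needed and is of essentially the right size.

## I. Introduction

Call a finite family $(x_j)$ in a real Banach space $X$ *admissible* if $\sum_j|x^*(x_j)|^p\le1$ for all $x^*\in B_{X^*}$. For an operator $u$ on $X$, with any range, $\pi_p^{(m)}(u)^p$ is the supremum of $\sum_j\|ux_j\|^p$ over admissible families of $m$ vectors, and $\pi_p(u)=\sup_m\pi_p^{(m)}(u)$. Let $m_p(X,\varepsilon)$ be the least $m$ such that
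$$\pi_p(u)\le(1+\varepsilon)\,\pi_p^{(m)}(u)\quad\text{for every operator $u$ on $X$.}$$

Let $\dim X=n$. Up to a constant factor, $n$ vectors compute $\pi_2$ (Tomczak-Jaegermann [T-J]) and $n\log n$ vectors compute $\pi_1$ (Szarek [Sz]). For fixed $\varepsilon$, Johnson and Schechtman [JS] bounded $m_p(X,\varepsilon)$ by $Cn\log^3n$ when $1<p<2$ and by $Cn^{p/2}\log^3n$ when $p>2$. They asked whether logarithms are needed. Zvavitch [Zv] reduced the power of the logarithm, and Pellegrino and Teixeira [PT] recently proved that for $p>2$ and every $\sigma>0$,
$$m_p(X,\varepsilon)\le C_{p,\sigma}\,\varepsilon^{-2-\sigma}n^{p/2}.\tag{1}$$
For $1\le p<2$ the bound $C_p\varepsilon^{-2}n$ follows from the discretization theorems of [RR] and [DK1], on adjoining the function $j\mapsto\|ux_j\|$ to the subspace being discretized. From now on $2<p<\infty$ and $q=p/(p-1)$.

The order $n^{p/2}$ is correct for $\ell_2^n$. Here we ask for the correct order on an arbitrary space. Write $\pi_p(X)$ for the $p$-summing norm of the identity, and put
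$$H=\pi_p(X)^p,\qquad D=n/\pi_p(X)^2 .$$
Since $\pi_p(X)\le\pi_2(X)=\sqrt n$, we have $D\ge1$. In Section III we prove that for $0<\varepsilon\le1$ and $\sigma>0$,
$$(1+\varepsilon)^{-p}H\ \le\ m_p(X,\varepsilon)\ \le\ C_{p,\sigma}\,\varepsilon^{-2}H\,\min\{\log(2H),\ \varepsilon^{-\sigma}D^{1+\sigma}\}.\tag{2}$$
Thus on every space the identity is the hardest operator, up to one logarithm. As $HD^{1+\sigma}=n^{p/2}D^{1+\sigma-p/2}$, estimate (2) implies (1). It also shows that the order $n^{p/2}$ is needed exactly when $\pi_p(X)$ has order $\sqrt n$. The gain can be a power of $n$: on $\ell_p^n$, for instance, $Cn\log n$ vectors suffice. The first upper bound has a version with no finite dimensionality assumption (Proposition 3.1).

In view of (1), one expects that $CH$ vectors always suffice. In Section IV we show that this is false, whatever constant replaces $1+\varepsilon$. In fact, for fixed $\varepsilon$, the minimum in (2) is best possible up to lower order factors throughout the range of $n$ and $H$. So the logarithm of [JS] does occur when the question is asked space by space.

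Estimate (2) cannot be obtained by discretizing the subspace of $L_p$ defined by an admissible family. The sign vectors in $\ell_\infty^n$ define the Rademacher span, which needs $cn^{p/2}$ points, although $H=n$. We discretize only the image of $B_{X^*}$, using two estimates proved in Section II. The first is closest to Lemma 2.1 of Dai, Kosov and Murasko [DKM]. Their lemma treats $p$-convex bodies and, in the notation of Proposition 2.2, gives $M^{1-1/p}+\sqrt{M\log 2m}$. The second adapts the partial colouring argument of [PT] and rests on a localization lemma of Dai and Kosov [DK2].

## II. Preparatory estimates

In this section and the next, $C$ denotes constants depending only on $p$ and, where it occurs, on $\sigma$. Euclidean norms are written $|\cdot|$. A *level* is a number $b\in\{\frac12,\frac14,\dots\}$. Put
$$\phi_b(t)=\min(|t|,2b)^p-\min(|t|,b)^p .$$
This function vanishes on $[-b,b]$, is bounded by $(2b)^p$, and is $p(2b)^{p-1}$-Lipschitz. Also $\sum_b\phi_b(t)=|t|^p$ for $|t|\le1$. We apply it to vectors coordinatewise.

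The first lemma combines a perceptron argument, as in Zhang [Zh], with Dudley's random extraction [D].

**Lemma 2.1.** *Let $x_1,\dots,x_m$ lie in the unit ball of an $L_p$ space, and let $F$ be a nonempty set of vectors of the form $(\langle x_j,y\rangle)_{j\le m}$ with $\|y\|_q\le1$. For $0<t\le1$ and $k>0$ there is $F'\subset F$ with*
$$\log|F'|\le Ct^{-2}\log\Big(2+\frac m{kt^2}\Big)$$
*such that each $f\in F$ is within $t$ of some $f'\in F'$ at all but at most $k$ coordinates.*

**Proof.** For $z\in L_p$ let $z^*$ be the gradient of $\frac12\|\cdot\|^2$ at $z$. We use the standard smoothness inequality
$$\|z+x\|^2\le\|z\|^2+2\langle x,z^*\rangle+(p-1)\|x\|^2 .$$
Fix a set $J$ of indices and $y$ with $\|y\|_q\le1$. Start from $z=0$. As long as some $x=\pm x_j$, $j\in J$, has $\langle x,y-z^*\rangle>t/2$, add $tx/(2p)$ to $z$. Each step lowers $\|z\|^2-2\langle z,y\rangle$ by at least $t^2/(4p)$, and this quantity is at least $-1$. Hence, on $J$, every member of $F$ is within $t/2$ of one of at most $(2|J|+1)^{4p/t^2}$ vectors.

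Suppose that $Q\ge2$ members of $F$ differ pairwise by more than $t$ at more than $k$ coordinates. Let $J$ consist of $\lceil2(m/k)\log Q\rceil$ independent uniform indices. For a given pair, $J$ misses all such coordinates with probability at most $Q^{-2}$. So some $J$ separates all pairs, and
$$\log Q\le4pt^{-2}\log\big(3+4(m/k)\log Q\big).$$
This bounds $\log Q$ as required. Take for $F'$ a maximal family of this kind. ∎

**Proposition 2.2.** *Let $F$ be as in Lemma 2.1 and suppose that $\|f\|_p^p\le M$ for all $f\in F$. If $r_j$ are independent Rademacher variables, then*
$$\mathbb E\sup_{f\in F}\Big|\sum_{j=1}^mr_j|f_j|^p\Big|\le C\sqrt{M\log(2+m/M)} .$$

**Proof.** Put $\Lambda=\log(2+m/M)$. Fix a level $b$ and let $a=2^pMb^{-p}$. Each $f\in F$ has at most $a$ coordinates of modulus at least $b/2$.

For $l\ge0$ apply Lemma 2.1 with $t_l=2^{-l-3}b$ and $k_l=16^{-l}a$. Let $f^l$ be the resulting approximant of $f$, and set
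$$A_l=\{j:|f^l_j|\ge(1-2^{-l-1})b\},\qquad B_l=A_l\setminus\bigcup_{i<l}A_i .$$
Then $|B_0|\le a$. If $l\ge1$ and $j\in B_l$, then $|f^l_j|-|f^{l-1}_j|>4t_l>t_l+t_{l-1}$. So $j$ is exceptional for one of the two approximations, and $|B_l|\le17k_l$. Once $k_l<1$, the set $A_l$ contains $\{j:|f_j|>b\}$. Hence the disjoint sets $B_l$ cover the support of $\phi_b(f)$.

Since $m/(k_lt_l^2)\le64^{l+1}m/M$, the collection $\mathcal B_l$ of all sets $B_l$ which occur satisfies
$$\log|\mathcal B_l|\le C4^l(l+1)b^{-2}\Lambda .$$
For a fixed set $B$ put $Z_B=\sup_{f\in F}|\sum_{j\in B}r_j\phi_b(f_j)|$. The contraction principle [LT, Theorem 4.12] and the type 2 inequality in $L_p$ give
$$\mathbb EZ_B\le Cb^{p-1}\,\mathbb E\Big\|\sum_{j\in B}r_jx_j\Big\|\le Cb^{p-1}|B|^{1/2}.$$
By the bounded differences inequality, $Z_B-\mathbb EZ_B$ is subgaussian with parameter $Cb^p|B|^{1/2}$. Therefore
$$\mathbb E\max_{B\in\mathcal B_l}Z_B\le Cb^p\sqrt{k_l}\,\big(b^{-1}+\sqrt{\log|\mathcal B_l|}\big)\le C2^{-l}\sqrt{l+1}\;b^{p/2-1}\sqrt{M\Lambda}.$$
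Sum over $l$ and, using $p>2$, over $b$. ∎

For the second estimate we quote two results. The first is [DK2, Lemma 3.3], with its bounds on the number and on the weights of the pieces added together.

**Lemma 2.3 (Dai–Kosov).** *Let $L\ge2$, $0<h\le1$, let $d\ge2$ be an integer, and let $v_1,\dots,v_N$ lie in a Euclidean unit ball. There are an at most countable set $\mathcal V\subset\mathbb R^N\setminus\{0\}$ and weights $w(V)\in(0,1]$, with $\sum_{V:V_j\ne0}w(V)\le1$ for every $j$, which have the following property.*

*Let $b$ be a level and $f=(\langle v_j,y\rangle)_j$, where $|y|\le1$ and $\|f\|_p^p\le L$. Then there is $s\in\mathbb R^N$ with $\|s-f\|_\infty\le hb/4$ such that $b^{-p}\phi_b(s)$ is a sum of finitely many disjointly supported members $V$ of $\mathcal V$, and these satisfy*
$$\sum_V\Big(1+\log\frac1{w(V)}\Big)\le C(p,d)\,(hb)^{-2-2/d}\log\frac{2L}{hb}.$$

The second is the partial colouring theorem of [LM], in the limiting form recorded in [PT, Section 2].

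**Lemma 2.4 (Lovett–Meka).** *Let $(Z_i)$ be an at most countable family in $\mathbb R^N$, and let $\lambda_i\ge0$ satisfy $\sum_i\exp(-\lambda_i^2/16)\le N/16$. There is $\chi\in[-1,1]^N$, with at least $N/2$ coordinates equal to $\pm1$, such that $|\langle\chi,Z_i\rangle|\le\lambda_i|Z_i|$ for all $i$.*

**Proposition 2.5.** *Let $0<\sigma<p/2-1$, $0<\beta\le1$, $M\ge2$, $N\ge32$ and $c\in\mathbb R^N$. Let $v_1,\dots,v_N$ lie in a Euclidean unit ball. There is $\chi\in[-1,1]^N$, orthogonal to $c$ and with at least $N/4$ coordinates equal to $-1$, such that*
$$\Big|\sum_j\chi_j|f_j|^p\Big|\le C\beta^{p-1}M^{1/2}(M/\beta)^\sigma$$
*whenever $f=(\langle v_j,y\rangle)_j$ with $|y|\le1$, $\|f\|_\infty\le\beta$ and $\|f\|_p^p\le M\beta^p$.*

**Proof.** Fix $d\ge2$ with $1/d<\sigma$. For $0\le l\le l_*=\lceil\log_2M\rceil$ let $\mathcal V_l$ be given by Lemma 2.3 with $L=M$ and $h=2^{-l}$. Put $\mathcal V_{-1}=\emptyset$. Only levels $b<\beta$ contribute. For such a level put $a=2^pM(\beta/b)^p\ge1$.

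A *cluster of type $(b,l)$* is a finite nonempty subset $\mathcal C$ of the disjoint union $\mathcal V_l\sqcup\mathcal V_{l-1}$ whose members have supports of size at most $a$, and for which the intersection graph of these supports is connected. With $\theta=2^{-l-9}b/a$, put
$$w(\mathcal C)=\prod_{V\in\mathcal C}\theta\,w(V),\qquad Z_{\mathcal C}=b^p\Big(\sum_{V\in\mathcal C\cap\mathcal V_l}V-\sum_{V\in\mathcal C\cap\mathcal V_{l-1}}V\Big).$$
A cluster with $t$ members has a rooted ordered spanning tree, of one of at most $4^{t-1}$ shapes. The possible roots have total weight at most $2N$. The possible children of a given member have total weight at most $2a$. So, for each type,
$$\sum_{\mathcal C}w(\mathcal C)\le\sum_{t\ge1}2N(8a)^{t-1}\theta^t\le4N\theta ,$$
and the sum over all types is at most $N/64$. Apply Lemma 2.4 to the vectors $Z_{\mathcal C}$, with $\lambda_{\mathcal C}^2=16\log(1/w(\mathcal C))$, and to $c$, with $\lambda=0$. After a change of sign if necessary, at least $N/4$ coordinates of $\chi$ equal $-1$.

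Now fix $f$ and $b$. Let $\Phi_l$ be the vector $\phi_b(s)$ which Lemma 2.3 provides for $h=2^{-l}$, and let $\Phi_{-1}=0$. These vectors are supported in $\{j:|f_j|\ge b/2\}$, a set of size at most $a$. Hence
$$|\Phi_l-\Phi_{l-1}|\le C2^{-l}b^p\sqrt a .$$
The pieces of $\Phi_l$ and $\Phi_{l-1}$ split into connected components, which are clusters of type $(b,l)$. The corresponding vectors $Z_{\mathcal C}$ are disjointly supported and add up to $\Phi_l-\Phi_{l-1}$. Since $2^l\le2M$ and $\log(1/\theta)\le C\log(M/b)$, Lemma 2.3 gives
$$\sum_{\mathcal C}\lambda_{\mathcal C}^2\le C(2^l/b)^{2+2/d}\log^2(M/b).$$
Using Cauchy–Schwarz and then summing over $l$, we get
$$|\langle\chi,\Phi_{l_*}\rangle|\le Cb^{p-1}\sqrt a\,(M/b)^{1/d}\log^2(M/b)\le CM^{1/2+\sigma}\beta^{p/2}b^{p/2-1-\sigma}.$$
The sum of these bounds over $b<\beta$ has the required size. What remains is at most
$$\sum_b\|\phi_b(f)-\Phi_{l_*}\|_1\le\frac CM\sum_bb^p\,|\{j:|f_j|\ge b/2\}|\le\frac CM\|f\|_p^p\le C\beta^p .\qquad∎$$

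## III. Computing $p$-summing norms on a given space

We begin with a statement about arbitrary Banach spaces. A Pietsch measure takes the place of the Lewis density used in [JS].

**Proposition 3.1.** *Let $v:Z\to X$ satisfy $\|v\|\le1$ and $\pi_p(v)^p\le H$, where $H\ge1$. If $0<\varepsilon\le1$ and $m\ge C\varepsilon^{-2}H\log(2H)$, then every operator $u$ on $X$ satisfies*
$$\pi_p(uv)\le(1+\varepsilon)\,\pi_p^{(m)}(u).$$

**Proof.** By Pietsch's theorem there is a measure $\lambda$ of mass $H$ on $B_{Z^*}$ such that the canonical map $\iota:Z\to L_p(\lambda)$ satisfies $\|vz\|\le\|\iota z\|$. By Hahn–Banach, for each $x^*\in B_{X^*}$ there is $y$ in the unit ball of $L_q(\lambda)$ with $x^*(vz)=\langle\iota z,y\rangle$ for all $z$.

Let $(z_i)$ be admissible in $Z$ and put $S=\sum_i\|uvz_i\|^p$. We may discard those $z_i$ with $\iota z_i=0$. Integration against $\lambda$ gives $\sum_i\|\iota z_i\|^p\le H$. Let $\zeta$ be the random vector which equals $z_i/\|\iota z_i\|$ with probability $\|\iota z_i\|^p/H$, and $0$ with the remaining probability. Then
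$$\|\iota\zeta\|\le1,\qquad\mathbb E\|uv\zeta\|^p=S/H,\qquad\mathbb E|x^*(v\zeta)|^p\le1/H\quad(x^*\in B_{X^*}).$$

Take independent copies $\zeta_1,\dots,\zeta_m$, and put
$$\mu=m/H,\qquad W=\sup_{x^*\in B_{X^*}}\sum_j|x^*(v\zeta_j)|^p .$$
Symmetrize, and apply Proposition 2.2 conditionally to the vectors $\iota\zeta_j$, with $M=W+\mu$. This gives
$$\mathbb EW\le\mu+C\sqrt{(\mathbb EW+\mu)\log(2+H)}\le\mu+\frac\varepsilon3(\mathbb EW+\mu),$$
by the assumption on $m$. Hence $\mathbb EW\le(1+\varepsilon)\mu$. Taking expectations in $\sum_j\|uv\zeta_j\|^p\le\pi_p^{(m)}(u)^p\,W$, we obtain $S\le(1+\varepsilon)\pi_p^{(m)}(u)^p$. ∎

The next proposition follows the scheme of [JS] and [PT]: split the large vectors, then discard a fixed proportion. Here the splitting is done for two norms at once.

**Proposition 3.2.** *Let $\dim X\le n$, $\pi_p(X)^p\le H$, $1\le H\le n^{p/2}$ and $D=nH^{-2/p}$. Let $0<\sigma<p/2-1$. If $M=N/(100H)\ge2$, then every operator $u$ on $X$ satisfies*
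$$\pi_p^{(N)}(u)^p\le\big(1+CD^{1/2+\sigma}M^{-1/2+\sigma}\big)\,\pi_p^{(\lfloor4N/5\rfloor)}(u)^p .$$

**Proof.** Let $x_1,\dots,x_N$ be admissible, with span $E$ of dimension $k\ge1$. By Lewis' theorem [L], $E$ has a Euclidean structure in which
$$\sum_i|x_i|^{p-2}\langle x_i,y\rangle^2=k^{p/2-1}|y|^2\qquad(y\in E).$$
Taking traces gives $\sum_i|x_i|^p\le n^{p/2}$, and Hölder's inequality gives $|y|^p\le\sum_i|\langle x_i,y\rangle|^p$. So every $x^*\in B_{X^*}$ is represented on $E$ by a vector $y$ with $|y|\le1$. Also $\sum_i\|x_i\|^p\le H$.

Replace $x_i$ by $k_i$ copies of $k_i^{-1/p}x_i$, where
$$k_i=1+\Big\lfloor\frac N{100}\Big(\frac{\|x_i\|^p}H+\frac{|x_i|^p}{n^{p/2}}\Big)\Big\rfloor .$$
The new family $(x'_j)$ is admissible, has the same value of $\sum\|ux\|^p$, and has between $N$ and $1.02N$ members. With $\beta=D^{-1/2}$, the vectors $v_j=\beta M^{1/p}x'_j$ satisfy $|v_j|\le1$ and $\|v_j\|\le\beta$.

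Take $\chi$ from Proposition 2.5 with $c_j=\|ux'_j\|^p$. Its conclusion applies to $f=(x^*(v_j))_j$ for every $x^*\in B_{X^*}$. Put $z_j=(1+\chi_j)^{1/p}x'_j$. At most $4N/5$ of these vectors are nonzero, $\sum_j\|uz_j\|^p=\sum_i\|ux_i\|^p$, and
$$\sum_j|x^*(z_j)|^p\le1+C\beta^{-1}M^{-1/2}(M/\beta)^\sigma\qquad(x^*\in B_{X^*}).\qquad∎$$

**Theorem 3.3.** *Let $2<p<\infty$, $\sigma>0$ and $0<\varepsilon\le1$. Suppose that $1\le\dim X\le n$ and $\pi_p(X)^p\le H\le n^{p/2}$, and put $D=nH^{-2/p}$. Then*
$$\pi_p(u)\le(1+\varepsilon)\,\pi_p^{(m)}(u)$$
*for every operator $u$ on $X$, provided that either*

*(i) $m\ge C_p\,\varepsilon^{-2}H\log(2H)$, or*

*(ii) $m\ge C_{p,\sigma}\,\varepsilon^{-2-\sigma}HD^{1+\sigma}$.*

*Conversely, the conclusion forces $m\ge(1+\varepsilon)^{-p}\pi_p(X)^p$.*

**Proof.** Part (i) is Proposition 3.1 with $v$ the identity.

For (ii), let $N_0=m$ and $N_{k+1}=\lceil5N_k/4\rceil$, so that $\lfloor4N_{k+1}/5\rfloor=N_k$. Apply Proposition 3.2 to $N_1,N_2,\dots$ with a small exponent $\sigma'$. The errors are dominated by a geometric series, so
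$$\pi_p(u)^p\le\exp\big(CD^{1/2+\sigma'}(m/H)^{-1/2+\sigma'}\big)\,\pi_p^{(m)}(u)^p .$$
The exponential is at most $1+\varepsilon$ once $m/H\ge C(D/\varepsilon^2)^{(1+2\sigma')/(1-2\sigma')}$. For $\sigma'$ small enough, (ii) implies this.

The converse holds because admissible vectors have norm at most one, so that $\pi_p^{(m)}(X)^p\le m$. ∎

## IV. Examples and final remarks

Let $2\le r\le\infty$ and $s=\min(p,r)$. Since $\|x\|_r\le\|x\|_s$, we have $\pi_p(\ell_r^n)\le\pi_s(\ell_r^n)\le n^{1/s}$. The unit vectors (for $r\ge p$) and the sign vectors (for $r\le p$) show that this is the right order. Hence, for $0<\varepsilon\le1$,
$$c_p\,n^{\max(1,p/r)}\le m_p(\ell_r^n,\varepsilon)\le C_p\,\varepsilon^{-2}n^{\max(1,p/r)}\log(2n).$$

We now show that neither extra factor in Theorem 3.3 can be removed.

**Theorem 4.1.** *For $2<p<\infty$ and $A\ge1$ there is $C=C(p,A)$ with the following properties.*

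*(i) If $T=\min\{\log H,\ nH^{-2/p}\}\ge C$, there is a space $X$ with $\dim X\le n$, $\pi_p(X)^p\le H$ and*
$$m_p(X,A)\ge\frac{HT}{(\log T)^C}.$$

*(ii) If $H\ge C$ and $(\log H)^{-A}\le\varepsilon\le1$, there is a finite dimensional space $X$ with $\pi_p(X)^p\le H$ and*
$$m_p(X,\varepsilon)\ge\frac{\varepsilon^{-2}H\log H}{(\log\log H)^C}.$$

So, for fixed $\varepsilon$, the supremum of $m_p(X,\varepsilon)$ over spaces with $\dim X\le n$ and $\pi_p(X)^p\le H$ is $HT^{1+o(1)}$ as $T\to\infty$.

The proof has three steps. We build a system of points and lines whose incidence matrix factors well through $L_p$. We find weights on the points which no small family can imitate. Finally we place many nearly orthogonal copies of the system in one space.

Lines in high dimensional grids were used as obstructions to small nets by Alon [A] and, together with random subsets, by Balogh and Solymosi [BS]. The two-valued random variable below is of the kind used by Opial [O]. The last step is in the spirit of the random embeddings of [BDGJN].

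Fix $0<\alpha\le1$ and $0<\delta<1$. Let $M$ be a power of two, large in terms of $p,\alpha,\delta$, and let $0<\tau\le1$ satisfy $\tau^2M\ge M^\alpha$. Put $\gamma=\delta\tau$, so that $\gamma\ge1/M$. Below, $C$ may depend on $p,\alpha,\delta$, while $C_p$ depends only on $p$. We write $\mathbb E_{\ell\ni i}$ for the average over the lines through a point $i$.

**Lemma 4.2.** *There are a set $\Omega$ of even cardinality $N\ge M$, a family $\mathcal L$ of at most $N^2$ subsets of size $M$, called lines, and a transitive group $G$ of permutations of $\Omega$ preserving $\mathcal L$, such that:*

*(a) $\log N\le C\tau^2M\log^2M$.*

*(b) For every point $i$, two independent uniform lines $\ell,\ell'$ through $i$ satisfy*
$$\mathbb E\exp\big(\tau^2(|\ell\cap\ell'|-1)\big)\le1+M^{-6}.$$

*(c) There are random variables $\xi_i$ and $\eta_\ell$ with $\|\xi_i\|_p=1$, $\|\eta_\ell\|_q=K$ and $\mathbb E\,\xi_i\eta_\ell=1_{\{i\in\ell\}}$, where $1\le K\le(\log M)^C$.*

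**Proof.** A *block* with parameters $r,Q\ge2$ has as its points the words of length $r$ in $Q$ letters with exactly one position erased. Each full word defines a line, which consists of its $r$ erasures. Each point lies on $Q$ lines, and two of these have no other common point. Permutations of the positions, and of the letters in each position, act transitively on the points.

Let $k$ be the largest power of two not exceeding $\tau^2M$. Put $R_0=1$ and
$$r_\nu=\min\{2R_{\nu-1},\ k,\ M/R_{\nu-1}\},\qquad R_\nu=r_\nu R_{\nu-1},$$
stopping when $R_J=M$. The first alternative squares $2R_{\nu-1}$, so it occurs at most $\log_2\log_2(2M)$ times. The second occurs at most $2/\alpha$ times and the third at most once. Hence $J\le\log_2\log_2M+C$. Put
$$M_\nu=M/R_{\nu-1}=r_\nu\cdots r_J,\qquad Q_\nu=\lceil M^7\exp(\tau^2M_\nu)\rceil .$$
Let $\Omega$ be the product of the blocks with parameters $r_\nu,Q_\nu$. Its lines are the products of lines, and $G$ is the product group. Then $N=\prod_\nu r_\nu Q_\nu^{r_\nu-1}$ and $|\mathcal L|=\prod_\nu Q_\nu^{r_\nu}\le N^2$.

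Since $r_\nu M_\nu\le2M$ and $r_\nu\le\tau^2M$, we have
$$\log N\le\sum_\nu r_\nu\log Q_\nu\le J\tau^2M(2+8\log M),$$
which gives (a).

Two lines through $i$ agree in block $\nu$ with probability $1/Q_\nu$. If $\nu$ is the first such block, then $|\ell\cap\ell'|\le M_\nu$. If there is none, then $|\ell\cap\ell'|=1$. So the expectation in (b) is at most $1+JM^{-7}$.

For (c), let $\xi$ be a positive multiple of the variable which equals $2$ with probability $1/3$ and $-1$ with probability $2/3$, normalized so that $\|\xi\|_p=1$. Put $\eta=|\xi|^{p-2}\xi$. Then
$$\mathbb E\xi=0,\qquad\mathbb E\xi\eta=\|\eta\|_q=1,\qquad\kappa:=\mathbb E\eta>0 ,$$
the last because $2^{p-1}>2$. Take an independent copy of the pair $(\xi,\eta)$ for each block, position and letter. Let $\xi_i$ be the product of the copies of $\xi$ indexed by the unerased letters of $i$. Let $\eta_\ell$ be $\kappa^{-J}$ times the product of the copies of $\eta$ indexed by the letters of $\ell$.

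In $\mathbb E\,\xi_i\eta_\ell$, a position contributes $1$ if the letters agree, $0$ if they differ, and $\kappa$ if it is one of the $J$ erased positions. This proves (c) with $K=\kappa^{-J}$. ∎

For $w\in\mathbb R^\Omega$ write $w(\ell)=\sum_{i\in\ell}w_i$ and $(Sw)_i=\mathbb E_{\ell\ni i}\,w(\ell)$.

**Lemma 4.3.** *There are $c=c(\delta)>0$ and weights $a_i\in[\delta,2]$, with $\sum_ia_i=N$, such that the following holds. If $w^1,\dots,w^k\in\mathbb R^\Omega$ satisfy*
$$\sum_j|w^j(\ell)|^p\le a(\ell)+\gamma M\qquad(\ell\in\mathcal L),\tag{3}$$
*then $\sum_j\|Sw^j\|_\infty^p\le(1+\gamma)N$. If moreover $k\le cN$, then*
$$\sum_j\|Sw^j\|_\infty^p\le(1-\tau+C_p\gamma)N+C_p\gamma\sum_j|w^j|^p .$$

**Proof.** For $I\subset\Omega$ and $t\in\{-1,1\}^\Omega$, put $h_i=1$ on $I$ and $h_i=1-\tau t_i$ off $I$. Define vectors $\Delta^i\in\mathbb R^\Omega$ by
$$\Delta^i=\mathbb E_{\ell\ni i}\Big(\prod_{i'\in\ell\setminus\{i\}}h_{i'}-1\Big)1_\ell .$$
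For fixed $I$ and uniform $t$, Lemma 4.2(b) gives
$$\mathbb E_t|\Delta^i|^2\le M\,\mathbb E_{\ell,\ell'\ni i}\big((1+\tau^2)^{|\ell\cap\ell'|-1}-1\big)\le M^{-5}.$$
Call $t$ *good for $I$* if $\sum_i|\Delta^i|^2\le2NM^{-5}$. At least half of all $t$ are good for $I$. By concentration on the cube, a uniform sign vector is at Hamming distance more than $\delta N$ from all of them with probability at most $2e^{-\delta^2N}$.

Choose $c\le\delta$ so that at most $e^{\delta^2N/2}$ sets $I$ have $|I|\le cN$. A uniform sign vector has sum zero with probability at least $1/(N+1)$. Since $N$ is large, there is $s\in\{-1,1\}^\Omega$ with $\sum_is_i=0$ which, for every such $I$, is within distance $\delta N$ of a vector good for $I$. Put $a_i=1+(1-\delta)s_i$.

Let $(w^j)$ satisfy (3), and choose $i_j$ with $\|Sw^j\|_\infty=|(Sw^j)_{i_j}|$. By transitivity, each point lies on a proportion $M/N$ of the lines. So for any function $\chi\ge0$ on $\mathcal L$, with $v_i=\mathbb E_{\ell\ni i}\chi(\ell)$,
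$$\sum_j\mathbb E_{\ell\ni i_j}\chi(\ell)|w^j(\ell)|^p\le\frac NM\,\mathbb E_\ell\,\chi(\ell)\big(a(\ell)+\gamma M\big)=\sum_i(a_i+\gamma)v_i .\tag{4}$$
Taking $\chi=1$ and using Jensen's inequality proves the first assertion.

Now let $k\le cN$ and $I=\{i_1,\dots,i_k\}$. Take $t$ good for $I$ and within distance $\delta N$ of $s$, and let $\chi(\ell)=\prod_{i\in\ell}h_i$. Then $v_i=h_i(1+\Delta^i_i)$, and $\sum_i|\Delta^i|\le\gamma N$ by Cauchy–Schwarz. Moreover $h_i$ differs from $1-\tau s_i$ at no more than $2\delta N$ points, and there by at most $2\tau$. Therefore
$$\sum_i(a_i+\gamma)v_i\le\sum_i(a_i+\gamma)(1-\tau s_i)+18\gamma N=(1-\tau+20\gamma)N.\tag{5}$$

At most $2NM^{-5}\gamma^{-2}\le\gamma N/M$ points $i$ have $|\Delta^i|>\gamma$. By (3) and Jensen's inequality, the indices $j$ with a given value of $i_j$ contribute at most $3M$ to $\sum_j\|Sw^j\|_\infty^p$. So these points contribute at most $3\gamma N$ in all.

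For every other $j$ we have $h_{i_j}=1$, hence $v_{i_j}\le1+\gamma$ and
$$(Sw^j)_{i_j}=\mathbb E_{\ell\ni i_j}\chi(\ell)w^j(\ell)-\langle\Delta^{i_j},w^j\rangle .$$
The last term has modulus at most $\gamma|w^j|$. By convexity and Hölder's inequality,
$$\|Sw^j\|_\infty^p\le(1+\gamma)^{2p-2}\Big(\mathbb E_{\ell\ni i_j}\chi(\ell)|w^j(\ell)|^p+\gamma|w^j|^p\Big).$$
Sum over these $j$ and use (4) and (5). ∎

**Proposition 4.4.** *If $\log H\ge C\tau^2M\log^2M$, there are a space $X$ with*
$$\dim X\le CM(H/\tau)^{2/p},\qquad\pi_p(X)^p\le H,$$
*and an operator $u\ne0$ on $X$ such that*
$$\pi_p^{(m)}(u)^p\le(1-\tau+C_p\delta\tau)\,\pi_p(u)^p\qquad\text{for all }m\le HM/(\log M)^C .$$

**Proof.** Let $C_1=C_1(p)$ be a large constant, and put
$$B=\Big\lfloor\frac{\delta MH}{4K^pN}\Big\rfloor,\qquad d=\Big\lceil\frac{C_1M(H/\tau)^{2/p}}N\Big\rceil .$$
By Lemma 4.2(a), the hypothesis lets us assume that $H$ exceeds any prescribed power of $N$. Since $p>2$ and $1/\tau\le M\le N$, we then have
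$$B\ge4N^2,\qquad d\ge N,\qquad dN^p\le H/2 .$$
As a vector space, $X$ is $(\mathbb R^\Omega)^d$, with elements $z=(z_\theta)_{\theta\le d}$. Its dimension $dN$ is as stated.

*The copies.* For $b\le2B$ and $\theta\le d$, let $U_{b\theta}$ be independent operators on $\mathbb R^\Omega$, each a uniform sign times a uniform element of $G$. Put
$$x_{bi}=(U_{b\theta}e_i)_{\theta\le d},\qquad P_bz=\frac1d\sum_\theta U_{b\theta}^{-1}z_\theta ,$$
so that $P_bx_{bi}=e_i$.

Fix $b$ and $\ell$. For $b'\ne b$, the number $(P_bx_{b'i})(\ell)$ is an average of $d$ independent symmetric $\{0,\pm1\}$-valued variables, each nonzero with probability $M/N$. As $dM/N\ge1$, Rosenthal's inequality bounds its $L_{2p}$ norm by $C_p(M/(dN))^{1/2}$. The variables
$$Y_{b'}=\sum_i|(P_bx_{b'i})(\ell)|^p\qquad(b'\ne b)$$
are independent and have $L_2$ norm at most $\rho=C_pN(M/(dN))^{p/2}$. By Chebyshev's inequality, their sum exceeds $3B\rho$ with probability at most $2/B$. So, for a given $b$, this happens for some $\ell$ with probability at most $2N^2/B\le1/2$.

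For $C_1$ large we have $3B\rho\le\gamma M/2$. We can therefore fix the operators and retain $B$ of the indices $b$ so that, among the retained indices,
$$\sum_{b'\ne b}\sum_i|(P_bx_{b'i})(\ell)|^p\le\gamma M/2\qquad\text{for all }b,\ell .\tag{6}$$

*The norm.* Define
$$\|z\|^p=\max\Big\{\frac1{2B}\max_\theta\|z_\theta\|_q^p,\ \ \max_{b,\ell}\frac{|(P_bz)(\ell)|^p}{a(\ell)+\gamma M}\Big\}.$$
A family $(z^j)$ is then admissible if and only if
$$\sum_j|\langle z^j_\theta,\varphi\rangle|^p\le2B\|\varphi\|_p^p\qquad(\theta\le d,\ \varphi\in\mathbb R^\Omega)\tag{7}$$
and, for each $b$, the vectors $P_bz^j$ satisfy (3).

Let $(z^j)$ be admissible. Taking for $\varphi$ the unit vectors, and using $\|w\|_q^p\le N^{p-1}\|w\|_p^p$, we see that the first term of the norm contributes at most $dN^p$ to $\sum_j\|z^j\|^p$. Since $G$ preserves lines, Lemma 4.2(c) gives
$$|(P_bz)(\ell)|^p\le\frac{K^p}d\sum_\theta\mathbb E\,|\langle z_\theta,(\xi_i)_i\rangle|^p\qquad\text{for all }b,\ell .$$
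Apply (7) with $\varphi=(\xi_i)_i$, take expectations, and recall that $a(\ell)\ge\delta M$. We obtain
$$\pi_p(X)^p\le dN^p+\frac{2K^pBN}{\delta M}\le H .$$
Averaging (7) over all sign vectors $\varphi$ also gives
$$\sum_j|z^j_\theta|^p\le2BN\qquad(\theta\le d).\tag{8}$$

*The operator.* Let $u:X\to\ell_\infty^{BN}$ be given by $uz=(SP_bz)_b$. The family $(a_i^{1/p}x_{bi})_{b,i}$ satisfies (7) because $a_i\le2$. Its images under each $P_b$ satisfy (3), by (6). So it is admissible. Since $\|ux_{bi}\|\ge(Se_i)_i=1$, we get
$$\pi_p(u)^p\ge BN .$$

Now let $z^1,\dots,z^m$ be admissible, with $m\le\delta cBN$. Assign to each $j$ an index $b(j)$ such that $w^j=P_{b(j)}z^j$ satisfies $\|uz^j\|=\|Sw^j\|_\infty$. By (8) and convexity, $\sum_j|w^j|^p\le2BN$.

At most $\delta B$ indices $b$ receive more than $cN$ vectors. Apply the first assertion of Lemma 4.3 to these indices and the second to the others. This gives
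$$\sum_j\|uz^j\|^p\le(1-\tau+C_p\gamma)BN+\delta B\cdot\tau N+2C_p\gamma BN .$$
Since $\gamma=\delta\tau$ and $\delta cBN\ge HM/(\log M)^C$, the proof is complete. ∎

**Proof of Theorem 4.1.** Choose $\delta$ so that $C_p\delta<(1+A)^{-p}$, where $C_p$ is the constant in Proposition 4.4.

For (i), take $\tau=\alpha=1$, and let $M$ be the largest power of two not exceeding $T/(\log T)^3$. For large $T$ we have $CM\log^2M\le\log H$ and $CMH^{2/p}\le n$. So Proposition 4.4 gives the required space.

For (ii), take $\tau=\min(1,4p\varepsilon)$ and $\alpha=1/(4A+2)$. Let $M$ be the largest power of two not exceeding $\tau^{-2}\log H/(\log\log H)^3$. Then $M\le(\log H)^{2A+1}$, and for large $H$ the hypotheses of Proposition 4.4 hold. If $\tau=1$, the factor $1-\tau+C_p\delta\tau$ is less than $2^{-p}$. Otherwise it is at most $1-2p\varepsilon$. In both cases it is less than $(1+\varepsilon)^{-p}$. ∎

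**Remarks.** The assumption $p>2$ is essential on both sides. For $p=2$ the number $\kappa$ in Lemma 4.2 vanishes, in agreement with Tomczak-Jaegermann's theorem. For $p<2$ the identity of $\ell_2^n$ needs $cn$ vectors, which is far more than $\pi_p(\ell_2^n)^p$.

We have not determined the lower order factors which separate Theorems 3.3 and 4.1, nor the best dependence on $\varepsilon$ in Theorem 3.3(ii). We also do not know whether the logarithm is needed on $\ell_p^n$ itself.
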